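\documentclass[10pt, twoside]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\ZP}{\mathbb{Z}_{p}}
\newcommand{\QP}{\mathbb{Q}_{p}}
\newcommand{\QPB}{\overline{\mathbb{Q}}_{p}}
\newcommand{\FFF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rhob}{\bar{\rho}}
\newcommand{\Rst}{R^{\lambda}_{\rhob}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OZ}{\widehat{\OO}_{\ZZ,z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
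\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Semi-stable deformation rings in the Fontaine--Laffaille range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $K$ be a finite unramified extension of $\QP$. In every dimension, and for all regular Hodge--Tate weights in $[0,p-2]$, we determine the semi-stable deformation ring of each mod $p$ representation of $G_{K}$ that has a crystalline lift with these weights. It is a reduced complete intersection, given by explicit equations that are linear in the monodromy operator. We also give a closed formula for the number of its irreducible components, and compute the Hilbert--Samuel multiplicity of its special fiber in a large family of cases. No genericity is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
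\tableofcontents

\section{Introduction}
Let $p$ be an odd prime and let $K$ be the unramified extension of $\QP$ of degree $f$. Let $E$ be a finite extension of $K$, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $\FFF$. We fix a continuous representation $\rhob:G_{K}\to\GL_{n}(\FFF)$ with $n\geq2$, and a Hodge type $\lambda$ given by integers
$$0\leq\lambda_{j,1}\leq\cdots\leq\lambda_{j,n}\leq p-2\qquad(j\in J:=\mathbb{Z}/f\mathbb{Z}).$$
We call $\lambda$ \emph{regular} if $\lambda_{j,i}<\lambda_{j,i+1}$ for all $i,j$. Following Kisin~\cite{Kisin}, let $\Rst$ be the reduced $\OO$-flat quotient of the framed deformation ring $R^{\square}$ whose $\QPB$-points are the semi-stable lifts of $\rhob$ of Hodge type $\lambda$. In this paper, we find equations for $\Rst$ and count its irreducible components.

Put $d_{j}(i,l):=\lambda_{j,l}-\lambda_{j,i}-1$, and for an $n\times n$ matrix $X$ define
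$$\iota_{j}(X):=\big(p^{\max\{d_{j}(i,l),0\}}X_{il}\big)_{i,l},\qquad\kappa_{j}(X):=\big(p^{\max\{-d_{j}(i,l),0\}}X_{il}\big)_{i,l}.$$
Let $\ZZ$ be the $\OO$-scheme of tuples $(b_{j},X_{j})_{j}\in(\GL_{n}\times\Mat_{n})^{J}$ such that
\begin{equation}\label{eq-Z}
\iota_{j+1}(X_{j+1})\,b_{j}=b_{j}\,\kappa_{j}(X_{j})\qquad(j\in J).
\end{equation}
We say that $\rhob$ has \emph{shape} $\lambda$ if it comes from a Breuil module whose filtration has the elementary divisors prescribed by $\lambda$. Such a module, with a choice of basis, gives a point $z=(\bar b,\bar X)\in\ZZ(\FFF)$; see Section~\ref{sec-shape}. We say that $\rhob$ is \emph{Fontaine--Laffaille of type} $\lambda$ if it has a crystalline lift over $\OO$ of Hodge type $\lambda$. In that case it has shape $\lambda$, with $\bar X=0$.

\begin{theo}\label{theo-ring}
If $\rhob$ has shape $\lambda$, then for some $a,a'\geq0$ there is an isomorphism
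$$\Rst[[x_{1},\dots,x_{a}]]\simeq\big(\OZ/\varpi^{\infty}\text{-torsion}\big)[[y_{1},\dots,y_{a'}]].$$
The $(\phi,N)$-module of the lift attached to a $\QPB$-point has Frobenius matrices $b_{j}p^{\lambda_{j}}$ and monodromy matrices $\iota_{j}(X_{j})$. If $\lambda$ is regular, then $\OZ$ is $\OO$-flat and $\Rst$ is a reduced complete intersection.
\end{theo}

In what follows, irreducible components are counted after replacing $E$ by a sufficiently large finite extension.

\begin{theo}\label{theo-irred}
Let $\lambda$ be regular, and let $\rhob$ be irreducible and Fontaine--Laffaille of type $\lambda$. For a partition $\nu=(\nu_{1},\dots,\nu_{k})$ of $n$, the number of irreducible components of $\Spec\Rst$ on which the monodromy operator has generic Jordan type $\nu$ is
$$\gcd(\nu_{1},\dots,\nu_{k}).$$
There is one exception: the number is $0$ if $\nu=(n)$ and $\lambda_{j,i+1}-\lambda_{j,i}=1$ for all $i,j$.
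\end{theo}

Thus there are $3,5,9,11,20$ components for $n=2,3,4,5,6$, and $n$ fewer when the weights are consecutive. Theorem~\ref{theo-count} gives the number of components for every Fontaine--Laffaille $\rhob$, irreducible or not.

\begin{theo}\label{theo-mult}
Let $\rhob$ be Fontaine--Laffaille of type $\lambda$, with $\lambda_{j,i+1}-\lambda_{j,i}\geq2$ for all $i,j$. Let $w_{j}\in S_{n}$ be such that $\bar b_{j}$ lies in the Bruhat cell $\mathbf{B}^{-}w_{j}\mathbf{B}$. If no $w_{j}$ has a decreasing subsequence of length $3$, then $\Rst/\varpi$ has Hilbert--Samuel multiplicity
$$3^{\sum_{j}\mathrm{length}(w_{j})}.$$
\end{theo}

The rings $\Rst$ form the Galois side of the semi-stable case of the Breuil--M\'ezard conjecture~\cite{BM,EG}. For regular $\lambda$, their crystalline quotients are formally smooth by Clozel--Harris--Taylor~\cite{CHT}. Much less is known in the presence of monodromy. For $n=2$ and $K=\QP$ the components were found by Breuil--M\'ezard~\cite{BM} and Guerberoff--Park~\cite{GP}. In higher dimension, the local models of Le--Le~Hung--Levin--Morra~\cite{LLLM} require a generic tame type, which forces $N=0$, and the resolutions of Bartlett--Le~Hung--Levin~\cite{BLL} concern crystalline representations. For $\ell\neq p$, framed deformation rings are known to be reduced complete intersections (see Shotton~\cite{Shotton}). Theorem~\ref{theo-ring} is an analogue of this fact at $\ell=p$.

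Our starting point is the work of Park~\cite{Park}. He proposed to find the components and multiplicities of $\Rst$ for $K=\QP$, $\lambda=(0,1,2)$ and irreducible $\rhob$. To this end he constructed a lattice in each irreducible semi-stable non-crystalline representation with these weights, and found that the irreducible reductions are all Fontaine--Laffaille. The theorems above address the same questions for Fontaine--Laffaille representations of any dimension. In Park's case the ring is $\OO[[x,y,y']]/(x(yy'-p))$ up to formal variables (Proposition~\ref{prop-012}). We do not treat the representations $\rhob$ that have a semi-stable lift of Hodge type $\lambda$ but have a different shape.

The method of~\cite{BM,GP,Park} begins with a filtered module and searches for a lattice in it, which already requires limits of recursive sequences when $n=3$. We instead consider all the lattices at once, as the solutions of one differential equation, and evaluate them at $u=0$. The main point (Proposition~\ref{prop-smooth}) is that this evaluation is formally smooth, so that the Hodge filtration and the $\mathfrak{L}$-invariants contribute only formal variables. This is in the spirit of Grothendieck--Messing theory. Adapted bases are due to Breuil~\cite{Breuil97}, and our matrix description is modeled on Zink's windows~\cite{Zink}. Since (\ref{eq-Z}) is linear in $X$, we can then read off the components from the characteristic polynomial of Frobenius.

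The paper is arranged as follows. The rest of this section recalls the results from $p$-adic Hodge theory that we use and fixes notation. Section~\ref{sec-shape} describes Breuil modules of shape $\lambda$ by matrices. Section~\ref{sec-Z} shows that $\ZZ$ is a flat complete intersection. Theorem~\ref{theo-ring} is proved in Section~\ref{sec-lattices}, the components are counted in Section~\ref{sec-comp}, and the special fiber is studied in Section~\ref{sec-modp}.

\subsection{Review of $p$-adic Hodge theory}
We number the embeddings $K\to E$ by $J$ so that a Frobenius-semilinear map sends the $j$-th component of a module to the $(j+1)$-th.

\subsubsection{Filtered $(\phi,N)$-modules}\label{sss-filt}
We use the covariant functor $\mathrm{D_{st}}$. A semi-stable representation $V$ has Hodge type $\lambda$ if the filtration on $\mathrm{D_{st}}(V)_{j}$ jumps at $\lambda_{j,1},\dots,\lambda_{j,n}$. A $(\phi,N)$-module with a basis is a point of the $E$-scheme
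$$\mathcal{W}:=\{(\Phi_{j},N_{j})_{j}\in(\GL_{n}\times\Mat_{n})^{J}:N_{j+1}\Phi_{j}=p\Phi_{j}N_{j}\}.$$
By Hartl--Hellmann~\cite[Theorem 3.2]{HH}, $\mathcal{W}$ is reduced and equidimensional of dimension $fn^{2}$, and its irreducible components are the closures of the loci where $N_{0}$ has a given Jordan type. These loci are geometrically irreducible, because centralizers in $\GL_{n}$ are connected. By the \emph{eigenvalues} of a $(\phi,N)$-module we mean those of $\Phi_{f-1}\cdots\Phi_{0}$.

\subsubsection{Strongly divisible modules}\label{sss-sdm}
Put $r:=p-2$. Let $S$ be the $p$-adic completion of $\ZP[u^{i}/i!]_{i\geq0}$, a local ring, and put $v:=u-p$. It has an endomorphism $\varphi$ with $\varphi(u)=u^{p}$ and a derivation $N$ with $N(u)=-u$, and $N\varphi=p\varphi N$. Let $\Fil^{m}S$ be the closed ideal generated by the $v^{i}/i!$ with $i\geq m$, and let $\Fil^{m}S=S$ for $m\leq0$. For every integer $m\leq r$ we have the map $\varphi_{m}:=p^{-m}\varphi:\Fil^{m}S\to S$. The element $c:=\varphi_{1}(v)$ is a unit.

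For a local $\OO$-algebra $A$ that is finite over $\OO$, we extend all of this $A$-linearly to $S_{A}:=S\otimes_{\ZP}A$. Then $S_{A}/\Fil^{m}S_{A}=A[v]/v^{m}$ for $0\leq m\leq r$. A \emph{module over $A$} consists of free $S_{A}$-modules $M_{j}$ of rank $n$, submodules $\Fil^{r}M_{j}\supset\Fil^{r}S\cdot M_{j}$, $A$-linear $\varphi$-semilinear maps $\varphi_{r}:\Fil^{r}M_{j}\to M_{j+1}$ whose images generate, and $A$-linear derivations $N:M_{j}\to M_{j}$ over $N$, such that
\begin{itemize}
\item[(M1)] $\varphi_{r}(sx)=c^{-r}\varphi_{r}(s)\varphi_{r}(v^{r}x)$ for $s\in\Fil^{r}S$ and $x\in M_{j}$;
\item[(M2)] $vN(\Fil^{r}M_{j})\subset\Fil^{r}M_{j}$;
\item[(M3)] $\varphi_{r}(vN(x))=cN(\varphi_{r}(x))$ for $x\in\Fil^{r}M_{j}$.
\end{itemize}

A module over $\OO$ is \emph{strongly divisible} if each $M_{j}/\Fil^{r}M_{j}$ is $\OO$-flat. There is a covariant equivalence $\mathrm{T}$ from strongly divisible modules to Galois stable lattices in $n$-dimensional semi-stable $E$-representations with weights in $[0,r]$; see~\cite{Breuil99,Liu}, and~\cite[\S3.1]{EGH} for coefficients. By~\cite{Breuil97}, the $(\phi,N)$-module of $\mathrm{T}(M)[\frac1p]$ is the fiber of $M[\frac1p]$ at $u=0$, with $\phi(x)=c^{-r}\varphi_{r}(v^{r}x)$, and the Hodge type is $\lambda$ if and only if
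\begin{equation}\label{eq-hodge}
(M_{j}/\Fil^{r}M_{j})[\tfrac1p]\simeq\textstyle\bigoplus_{i}E[v]/v^{r-\lambda_{j,i}}\qquad(j\in J).
\end{equation}

\subsubsection{Breuil modules}\label{sss-breuil}
A module over an Artinian $A$ is called a \emph{Breuil module}. It is an object, with an action of $A$, of Breuil's category of torsion modules of weight $r$. That category is abelian, and its exact sequences are those that are exact on the underlying modules and on $\Fil^{r}$. It has an exact and fully faithful covariant functor $\mathrm{T}$ to finite $\ZP[G_{K}]$-modules, which preserves invariant factors and is compatible with the reduction of strongly divisible modules modulo powers of $\varpi$. See~\cite{Breuil98} and~\cite{Caruso}; our $\mathrm{T}$ is the dual of the functor used there.

\subsection{Notation}
We put $q:=p^{f}$ and $p^{\lambda_{j}}:=\mathrm{diag}(p^{\lambda_{j,1}},\dots,p^{\lambda_{j,n}})$, and normalize $v_{p}(p)=1$. We write $\mathbf{B},\mathbf{B}^{-}$ for the upper and lower triangular subgroups of $\GL_{n}$, and $\mathbf{U},\mathbf{U}^{-}$ for their unipotent radicals. Their Lie algebras are $\mathfrak{b},\mathfrak{b}^{-},\mathfrak{n},\mathfrak{n}^{-}$. Deformation functors are defined on local Artinian $\OO$-algebras with residue field $\FFF$. A \emph{small extension} is a surjection of such algebras whose kernel has length $1$.

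\section{Breuil modules of shape $\lambda$}\label{sec-shape}
In this section, we describe the modules of shape $\lambda$ by a differential equation and compare it with (\ref{eq-Z}). A module $M$ over $A$ has \emph{shape $\lambda$} if there are bases $e_{j}=(e_{j,1},\dots,e_{j,n})$ of the $M_{j}$ such that
$$\Fil^{r}M_{j}=\textstyle\bigoplus_{i}\Fil^{r-\lambda_{j,i}}S_{A}\cdot e_{j,i}.$$
We call $(e_{j})_{j}$ an \emph{adapted basis}. The representation $\rhob$ has shape $\lambda$ if it is isomorphic to $\mathrm{T}(\overline{M})$ for a module $\overline{M}$ over $\FFF$ of shape $\lambda$.

\subsection{Adapted bases}
A \emph{solution over $A$} is a tuple $(B,Y)=(B_{j},Y_{j})_{j}$ with $B_{j}\in\GL_{n}(S_{A})$, $Y_{j}\in\Mat_{n}(S_{A})$ and $(Y_{j})_{il}\in\Fil^{d_{j}(i,l)}S_{A}$, such that
\begin{equation}\label{eq-sol}
Y_{j+1}B_{j}+N(B_{j})=B_{j}\,\varphi^{(j)}(Y_{j}),\qquad\text{where }\varphi^{(j)}(Y):=\big(\varphi_{d_{j}(i,l)}(Y_{il})\big)_{i,l}.
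\end{equation}

\begin{lemm}\label{lemm-matrix}
Modules over $A$ with an adapted basis correspond bijectively to solutions over $A$. The module $M(B,Y)$ attached to $(B,Y)$ satisfies $N(e_{j})=e_{j}Y_{j}$ and $\phi(e_{j})=e_{j+1}B_{j}p^{\lambda_{j}}$.
\end{lemm}

\begin{proof}
Let $(e_{j})_{j}$ be an adapted basis of $M$. Fix $j,l$, and put $m=r-\lambda_{j,l}$ and $e'_{j,l}=c^{-m}\varphi_{r}(v^{m}e_{j,l})$. Since $\Fil^{m}S=v^{m}S+\Fil^{r}S$, condition (M1) gives
\begin{equation}\label{eq-phi}
\varphi_{r}(se_{j,l})=\varphi_{m}(s)e'_{j,l}\qquad(s\in\Fil^{m}S_{A}).
\end{equation}
Hence $e'_{j}$ generates $M_{j+1}$, so $e'_{j}=e_{j+1}B_{j}$ with $B_{j}$ invertible. Conversely, for any invertible $B_{j}$, formula (\ref{eq-phi}) defines a map $\varphi_{r}$ that satisfies (M1). Taking $s=v^{r}$ gives the formula for $\phi$.

Write $N(e_{j})=e_{j}Y_{j}$. As $vN(\Fil^{m}S)\subset\Fil^{m}S$, condition (M2) says that $v^{m+1}(Y_{j})_{il}$ lies in $\Fil^{r-\lambda_{j,i}}S_{A}$, that is, $(Y_{j})_{il}\in\Fil^{d_{j}(i,l)}S_{A}$. For $s\in\Fil^{m}S_{A}$ we have $\varphi_{m}(vN(s))=cN(\varphi_{m}(s))$, and therefore
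\begin{align*}
\varphi_{r}(vN(se_{j,l}))&=cN(\varphi_{m}(s))e'_{j,l}+c\varphi_{m}(s)\textstyle\sum_{i}\varphi^{(j)}(Y_{j})_{il}\,e'_{j,i},\\
cN(\varphi_{r}(se_{j,l}))&=cN(\varphi_{m}(s))e'_{j,l}+c\varphi_{m}(s)N(e'_{j,l}).
\end{align*}
Since $\varphi_{m}(v^{m})$ is a unit, (M3) is equivalent to $N(e'_{j})=e'_{j}\varphi^{(j)}(Y_{j})$. Substituting $e'_{j}=e_{j+1}B_{j}$ turns this into (\ref{eq-sol}).
\end{proof}

\begin{exam}\label{exam-FL}
By~\cite{FL}, a lattice in a crystalline representation of Hodge type $\lambda$ corresponds to a filtered lattice in $\mathrm{D_{cris}}$ whose Frobenius matrices, in a basis compatible with the filtration, are $b_{j}p^{\lambda_{j}}$ with $b_{j}\in\GL_{n}(\OO)$. Its strongly divisible module is obtained by extending scalars to $S$ (see~\cite{Breuil98}), so it is $M(b,0)$. Thus a Fontaine--Laffaille representation of type $\lambda$ is $\mathrm{T}(M(\bar b,0))$. We always use this presentation for such representations.
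\end{exam}

\begin{lemm}\label{lemm-basic}
Let $M$ be a Breuil module of shape $\lambda$ over $A$.
\begin{enumerate}
\item $\mathrm{T}(M)$ is free of rank $n$ over $A$, and its formation commutes with base change in $A$.
\item For a proper ideal $I\subset A$, every adapted basis of $M/IM$ lifts to an adapted basis of $M$.
\end{enumerate}
\end{lemm}

\begin{proof}
Both $\Fil^{r}M$ and $M/\Fil^{r}M$ are $A$-flat. So $Q\mapsto\mathrm{T}(M\otimes_{A}Q)$ is an exact functor on finite $A$-modules, and hence equals $\mathrm{T}(M)\otimes_{A}Q$. Thus $\mathrm{T}(M)$ is flat, and its rank is found by comparing lengths. This proves (1).

For (2), let $(e_{j})_{j}$ be adapted. Then $(e_{j}P_{j})_{j}$ is adapted if and only if each $P_{j}$ is a unit in the ring of matrices with $(i,l)$ entry in $\Fil^{\lambda_{j,l}-\lambda_{j,i}}S_{A}$. Reduction modulo $I$ is surjective on these rings and has nilpotent kernel, so it is surjective on units.
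\end{proof}

\subsection{Evaluation at $u=0$}
Let $\ev:S\to\ZP$ be evaluation at $u=0$. We have $\ev\circ\varphi=\ev$ and $\ev\circ N=0$. For $0\leq m\leq r$, the map $\ev\circ\varphi_{m}:\Fil^{m}S\to\ZP$ is surjective, since it sends $v^{m}$ to $(-1)^{m}$. To a solution $(B,Y)$ over $A$ we attach
$$b_{j}:=\ev(B_{j}),\qquad(X_{j})_{il}:=\ev\circ\varphi_{\max\{d_{j}(i,l),0\}}\big((Y_{j})_{il}\big).$$
Then $\ev(Y_{j})=\iota_{j}(X_{j})$ and $\ev(\varphi^{(j)}(Y_{j}))=\kappa_{j}(X_{j})$. Applying $\ev$ to (\ref{eq-sol}) shows that $(b,X)\in\ZZ(A)$. We call $(b,X)$ the \emph{residue} of $(B,Y)$.

\begin{prop}\label{prop-smooth}
Let $A'\to A$ be a small extension and let $(B,Y)$ be a solution over $A$. Every lift $(b',X')\in\ZZ(A')$ of its residue is the residue of a solution over $A'$ that lifts $(B,Y)$.
\end{prop}

\begin{proof}
Identify the kernel of $A'\to A$ with $\FFF$, and let $S_{\FFF}^{+}$ be the kernel of $\ev$ on $S_{\FFF}$. Bars denote reduction modulo the maximal ideal of $A$. By the surjectivity just noted, we can choose lifts $B'_{j},Y'_{j}$ that satisfy the filtration conditions and have residue $(b',X')$. Since $(b',X')$ satisfies (\ref{eq-Z}), the errors
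$$\epsilon_{j}:=Y'_{j+1}B'_{j}+N(B'_{j})-B'_{j}\varphi^{(j)}(Y'_{j})$$
lie in $\Mat_{n}(S_{\FFF}^{+})$.

We add $\beta_{j}\in\Mat_{n}(S^{+}_{\FFF})$ to $B'_{j}$ and $\eta_{j}\in\Mat_{n}(\Fil^{r}S_{\FFF})$ to $Y'_{j}$. For $m<r$, the map $\varphi_{m}=p^{r-m}\varphi_{r}$ vanishes on $\Fil^{r}S_{\FFF}$. Since $\max\{d_{j}(i,l),0\}<r$, the residue is unchanged and $\varphi^{(j)}(\eta_{j})=0$. So $\epsilon_{j}$ changes by
$$\eta_{j+1}\bar B_{j}+\big(N(\beta_{j})+\bar Y_{j+1}\beta_{j}-\beta_{j}\varphi^{(j)}(\bar Y_{j})\big).$$
The first term takes every value in $\Mat_{n}(\Fil^{r}S_{\FFF})$. It remains to cancel $\epsilon_{j}$ in $\Mat_{n}(S^{+}_{\FFF}/\Fil^{r}S_{\FFF})=\Mat_{n}(u\FFF[u]/u^{r})$.

For $\beta_{j}=u^{m}C$ with $0<m<r$ and $C\in\Mat_{n}(\FFF)$, the second term is congruent modulo $u^{m+1}$ to
$$u^{m}\big(-mC+\iota_{j+1}(\bar X_{j+1})C-C\kappa_{j}(\bar X_{j})\big).$$
The matrix $\kappa_{j}(\bar X_{j})$ is strictly upper triangular, and $\iota_{j+1}(\bar X_{j+1})$ is conjugate to it. Hence the operator applied to $C$ is $-m$ plus a nilpotent operator, and it is invertible. So we can cancel the coefficients of $u,u^{2},\dots,u^{r-1}$ in turn.
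\end{proof}

\section{The scheme of integral $(\phi,N)$-modules}\label{sec-Z}
In this section, we study the singularities of $\ZZ$. Since $\kappa_{j}(X)=p\cdot p^{\lambda_{j}}\iota_{j}(X)p^{-\lambda_{j}}$, the map
\begin{equation}\label{eq-generic}
(b_{j},X_{j})_{j}\mapsto(b_{j}p^{\lambda_{j}},\iota_{j}(X_{j}))_{j}
\end{equation}
identifies $\ZZ_{E}$ with $\mathcal{W}$. In particular $\ZZ_{E}$ is reduced.

We use the theorem of Spaltenstein and Steinberg that $\dim(\Omega\cap\mathfrak{n})=\frac12\dim\Omega$ for every nilpotent orbit $\Omega\subset\Mat_{n}(\overline{\FFF})$; see~\cite[\S10]{Jantzen}.

\begin{lemm}\label{lemm-orbit}
For every $x\in\Mat_{n}(\overline{\FFF})$, we have $\dim\big(\Omega\cap(x+\mathfrak{b}^{-})\big)\leq\frac12\dim\Omega$.
\end{lemm}

\begin{proof}
Let $C$ be an irreducible component of the intersection. The closure of $\{(s,sy):s\neq0,\ y\in C\}$ in $\mathbb{A}^{1}\times\Mat_{n}$ is irreducible of dimension $\dim C+1$ and contains the origin. So its fiber over $s=0$ has dimension $\dim C$. As $\Omega$ is stable under scaling, this fiber lies in $\overline{\Omega}\cap\mathfrak{b}^{-}=\overline{\Omega}\cap\mathfrak{n}^{-}$, which has dimension $\frac12\dim\Omega$.
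\end{proof}

\begin{prop}\label{prop-lci}
If $\lambda$ is regular, then $\OZ$ is an $\OO$-flat reduced complete intersection for every $z\in\ZZ(\FFF)$.
\end{prop}

\begin{proof}
In characteristic $p$, the matrix $\kappa_{j}(X_{j})$ is the strictly upper triangular part $X_{j}^{+}$ of $X_{j}$. The matrix $\iota_{j}(X_{j})$ is the sum of $X_{j}^{-}:=X_{j}-X_{j}^{+}\in\mathfrak{b}^{-}$ and a matrix determined by $X_{j}^{+}$.

Stratify $\ZZ_{\overline{\FFF}}$ by the orbits $\Omega_{j}$ of the $X_{j}^{+}$. On a stratum, $X_{j}^{+}$ varies in $\Omega_{j}\cap\mathfrak{n}$. By (\ref{eq-Z}) we have $\iota_{j}(X_{j})\in\Omega_{j-1}$. So once $X_{j}^{+}$ is fixed, $X_{j}^{-}$ varies in a set of dimension at most $\frac12\dim\Omega_{j-1}$, by Lemma~\ref{lemm-orbit}. Once $X$ is fixed, $b_{j}$ varies in a coset of the centralizer of $X_{j}^{+}$. Hence the stratum has dimension at most
$$\sum_{j}\big(\tfrac12\dim\Omega_{j}+\tfrac12\dim\Omega_{j-1}+n^{2}-\dim\Omega_{j}\big)=fn^{2}.$$
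Now $\ZZ$ is defined by $fn^{2}$ equations in a smooth $\OO$-scheme of relative dimension $2fn^{2}$. These equations and $\varpi$ therefore form a regular sequence at $z$, so $\OO_{\ZZ,z}$ is a flat complete intersection. It is reduced because $\ZZ_{E}$ is, and its completion is reduced by excellence.
\end{proof}

\section{Galois stable lattices and deformation rings}\label{sec-lattices}
In this section, we prove Theorem~\ref{theo-ring}. Fix a solution $(\bar B,\bar Y)$ over $\FFF$, with residue $z$, and a basis of $\mathrm{T}(M(\bar B,\bar Y))$ in which $G_{K}$ acts by $\rhob$. Let $\PP(A)$ be the set of pairs consisting of a solution $(B,Y)$ over $A$ and a basis of $\mathrm{T}(M(B,Y))$, lifting the fixed ones. Taking the Galois action and taking the residue give morphisms
$$\Spf R^{\square}\xleftarrow{\ \pi_{1}\ }\PP\xrightarrow{\ \pi_{2}\ }\Spf\OZ.$$
The morphism $\pi_{2}$ is formally smooth by Proposition~\ref{prop-smooth}. The functor $\PP$ commutes with fiber products, by the $\ZP$-flatness of the $\Fil^{m}S$ and Lemma~\ref{lemm-basic}(1). Its tangent space $t_{\PP}$ is infinite-dimensional. Let $\DD\subset\Spf R^{\square}$ be the image of $\pi_{1}$.

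\subsection{Deformations of shape $\lambda$}
\begin{lemm}\label{lemm-rep}
The morphism $\pi_{1}:\PP\to\DD$ is formally smooth, and $\DD$ is pro-represented by a quotient $R'$ of $R^{\square}$.
\end{lemm}

\begin{proof}
Let $A'\to A$ be surjective. Let $x\in\PP(A)$ and $x'\in\PP(A')$, with underlying modules $M$ and $M'$, be such that $\pi_{1}(x')$ lifts $\pi_{1}(x)$. By full faithfulness, the identification of Galois representations comes from an isomorphism $M'\otimes_{A'}A\simeq M$. By Lemma~\ref{lemm-basic}(2), the adapted basis of $M$ lifts to one of $M'$. Writing $M'$ in this basis gives a lift of $x$ with image $\pi_{1}(x')$. This proves formal smoothness.

Now let $A_{1}\to A_{0}\leftarrow A_{2}$ be given with the first map surjective, and let $\rho_{i}\in\DD(A_{i})$, $i=1,2$, agree over $A_{0}$. Choose $x_{2}\in\PP(A_{2})$ above $\rho_{2}$. By formal smoothness there is $x_{1}\in\PP(A_{1})$ above $\rho_{1}$ that agrees with $x_{2}$ over $A_{0}$. Gluing $x_{1}$ and $x_{2}$ shows that $(\rho_{1},\rho_{2})\in\DD(A_{1}\times_{A_{0}}A_{2})$. Since $\DD$ is a subfunctor of $\Spf R^{\square}$, Schlessinger's criterion gives the second assertion.
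\end{proof}

\begin{lemm}\label{lemm-versal}
For some $a'$ and $\Lambda:=\OZ[[y_{1},\dots,y_{a'}]]$, there is a morphism $\xi:\Spf\Lambda\to\PP$ over $\Spf\OZ$ such that $\pi_{1}\xi$ makes $\Lambda$ a power series ring over $R'$. The formation of $R'$ commutes with finite extensions of $E$.
\end{lemm}

\begin{proof}
Choose a finite-dimensional subspace $t'\subset t_{\PP}$ that surjects onto the tangent spaces of both $R'$ and $\OZ$. For a suitable $a'$ we can identify $t'$ with the tangent space of $\Lambda$, compatibly with the projections to that of $\OZ$. The inclusion of $t'$ is then a point of $\PP(\Lambda/(\varpi,\mathfrak{m}_{\Lambda}^{2}))$. By the formal smoothness of $\pi_{2}$, it extends to a morphism $\xi$ over $\Spf\OZ$.

The morphism $\pi_{1}\xi:\Spf\Lambda\to\DD$ is surjective on tangent spaces. Suppose that $x$ is a point of $\Spf\Lambda$ whose image in $\DD$ lifts along a small extension. Then $\xi(x)$ lifts by Lemma~\ref{lemm-rep}. Hence $\pi_{2}\xi(x)$ lifts, and so does $x$. By the surjectivity on tangent spaces, the lift of $x$ can be adjusted to map to any given lift in $\DD$. Thus $\pi_{1}\xi$ is formally smooth.

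Let $E'/E$ be finite, with ring of integers $\OO'$ and residue field $\FFF'$. The first order solutions of (\ref{eq-sol}) are given by linear equations, so the tangent space of the functor $\PP$ over $\OO'$ is $t_{\PP}\otimes_{\FFF}\FFF'$. The preceding paragraph therefore applies to the base change of $\xi$. It shows that the ring $R'$ formed over $\OO'$ is the image of $R^{\square}\otimes_{\OO}\OO'$ in $\Lambda\otimes_{\OO}\OO'$, which is $R'\otimes_{\OO}\OO'$.
\end{proof}

\subsection{Points in characteristic $0$}
\begin{lemm}\label{lemm-points}
A lift $\rho:G_{K}\to\GL_{n}(\OO)$ of $\rhob$ is a point of $R'$ if and only if it is semi-stable of Hodge type $\lambda$.
\end{lemm}

\begin{proof}
An $\OO$-point of $R'$ extends to $\Lambda$. Through $\xi$ it gives compatible solutions over all the $\OO/\varpi^{k}$, and hence a solution over $\OO$. The module $M(B,Y)$ is strongly divisible and satisfies (\ref{eq-hodge}), and its lattice is $\rho$.

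Conversely, let $\rho=\mathrm{T}(M)$ be semi-stable of Hodge type $\lambda$. By full faithfulness, $M/\varpi M\simeq M(\bar B,\bar Y)$. Fix $j$, and put $Q=M_{j}/\Fil^{r}M_{j}$ and $m_{i}=r-\lambda_{j,i}$. Then $Q$ is finite free over $\OO$, and $v$ has Jordan blocks of sizes $m_{i}$ on both $Q[\frac1p]$ and $Q/\varpi Q$. So each power of $v$ has the same rank on the two spaces, and its kernel commutes with reduction modulo $\varpi$. We may therefore lift generators of the Jordan blocks of $Q/\varpi Q$ to elements killed by $v^{m_{i}}$. By Nakayama's lemma, $Q\simeq\bigoplus_{i}\OO[v]/v^{m_{i}}$.

Since $\OO[v]/v^{r}$ is local, any two surjections $(\OO[v]/v^{r})^{n}\to Q$ differ by an automorphism of the source. Applying this to $M_{j}/\Fil^{r}S\cdot M_{j}$ and lifting the resulting basis, we see that $M$ has shape $\lambda$. By Lemma~\ref{lemm-basic}(2), $\rho$ modulo $\varpi^{k}$ lies in $\DD(\OO/\varpi^{k})$ for every $k$.
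\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-ring}]
By Lemma~\ref{lemm-versal} we have $R'[[x_{1},\dots,x_{a}]]\simeq\Lambda$. Since $\ZZ_{E}$ is reduced and $\ZZ$ is excellent, the quotient of $R'$ by its $\varpi$-power torsion is reduced. By Lemma~\ref{lemm-points}, applied over all finite extensions of $E$, this quotient has the same $\QPB$-points as $\Rst$. So the two are equal. The description of the $(\phi,N)$-module follows from Lemma~\ref{lemm-matrix} and \S\ref{sss-sdm}. The last assertion follows from Proposition~\ref{prop-lci}.
\end{proof}

\section{Irreducible components}\label{sec-comp}
In this section, $\lambda$ is regular and $\rhob$ is Fontaine--Laffaille of type $\lambda$, so that $z=(\bar b,0)$. Note that $n<p$. By Theorem~\ref{theo-ring}, it suffices to count the components of $\OZ$.

\subsection{The characteristic polynomial}
Put $\ell_{i}:=\sum_{j}\lambda_{j,i}$. Then $\ell_{i+1}-\ell_{i}\geq f=v_{p}(q)$. For a $(\phi,N)$-module, let
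$$t_{m}:=p^{-(\ell_{1}+\cdots+\ell_{m})}\,\mathrm{tr}\wedge^{m}(\Phi_{f-1}\cdots\Phi_{0})\qquad(1\leq m\leq n).$$
Put $\GG:=\GL_{n}^{J}$ and $\HH:=\Spec\OO[t_{1},\dots,t_{n},t_{n}^{-1}]$.

The matrix $p^{-(\lambda_{j,1}+\cdots+\lambda_{j,m})}\wedge^{m}p^{\lambda_{j}}$ is integral. It reduces to the projection onto the wedge of the first $m$ basis vectors. So taking $\Phi_{j}=b_{j}p^{\lambda_{j}}$ defines a morphism $\tau:\GG\to\HH$ over $\OO$, and
\begin{equation}\label{eq-minor}
t_{m}\equiv\textstyle\prod_{j}\Delta_{m}(b_{j})\pmod{\varpi},
\end{equation}
where $\Delta_{m}$ is the upper left $m\times m$ minor. We put $\bar t:=\tau(\bar b)$. By Theorem~\ref{theo-ring}, $\bar t$ is the reduction of $(t_{m})_{m}$ for any semi-stable lift of $\rhob$ of Hodge type $\lambda$.

\begin{lemm}\label{lemm-tau}
The morphism $\tau$ is flat, and its fibers are Cohen--Macaulay and geometrically reduced. In characteristic $0$, its fibers over polynomials with distinct roots are smooth and geometrically irreducible.
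\end{lemm}

\begin{proof}
Over $E$ these are classical properties of the characteristic polynomial. As $\GG$ and $\HH$ are regular, it is enough to show that the fibers over $\overline{\FFF}$ are reduced of codimension $n$.

The cell $\mathbf{B}^{-}w\mathbf{B}$ has codimension $\mathrm{length}(w)$. On it, $\Delta_{m}$ is zero if the simple reflection $s_{m}$ occurs in a reduced word for $w$, and is invertible otherwise. For $I\subset\{1,\dots,n-1\}$, let $V_{I}\subset\GG_{\overline{\FFF}}$ be the subscheme on which the $t_{m}$ with $m\in I$ vanish and the others are invertible. By (\ref{eq-minor}), it is a union of products of cells $\prod_{j}\mathbf{B}^{-}w_{j}\mathbf{B}$ of codimension at least $|I|$. Equality holds precisely when each $s_{m}$, $m\in I$, occurs exactly once in the reduced words of the $w_{j}$ taken together.

In that case, replace each $s_{m}$ in these words by the matrix that has the block $\left(\begin{smallmatrix}y_{m}&1\\1&0\end{smallmatrix}\right)$ in rows and columns $m,m+1$ and is the identity elsewhere. On the resulting family $t_{m}=\pm y_{m}$, because all the other factors are block diagonal for the partition $(m,n-m)$. So the $dt_{m}$, $m\in I$, are independent at $(w_{j})_{j}$, and by equivariance along its whole cell. Thus $V_{I}$ is a generically smooth local complete intersection of codimension $|I|$, and it is reduced.

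Finally, the diagonal torus acting on $b_{0}$ by left multiplication scales $t_{1},\dots,t_{n}$ through a basis of its character group. Hence $V_{I}$ is the product of $\Gm^{n-|I|}$ with any fiber of $\tau$ that it contains.
\end{proof}

\subsection{Reduction to the eigenvalues}
A \emph{segment} of length $m$ is a set $\{a,qa,\dots,q^{m-1}a\}$ with $a\neq0$. For a partition $\nu=(\nu_{1},\dots,\nu_{k})$ of $n$, let $C_{\nu}$ be the $E$-variety of unordered collections of segments of lengths $\nu_{1},\dots,\nu_{k}$. It is the quotient of $\Gm^{k}$ by the permutations that preserve $\nu$. Taking the union of the segments as the multiset of eigenvalues gives a finite morphism $C_{\nu}\to\HH_{E}$, which is birational onto its image. Let $U_{\nu}$ be the rigid analytic open subspace of $C_{\nu}$ on which $(t_{m})_{m}$ is integral and reduces to $\bar t$.

\begin{prop}\label{prop-branches}
The irreducible components of $\Spec\OZ$ of generic Jordan type $\nu$ are in bijection with the connected components of $U_{\nu}$.
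\end{prop}

\begin{proof}
Let $\mathcal{C}_{\nu}$ be the normalization of $\HH$ in $C_{\nu}$. It is normal, $\OO$-flat and finite over $\HH$, so $U_{\nu}$ is the disjoint union of the tubes of the points of $\mathcal{C}_{\nu}$ above $\bar t$. These tubes are non-empty, and they are connected by~\cite[Theorem 7.4.1]{deJong}. Let $\ZZ_{\nu}$ be the closure in $\ZZ$ of the component of $\mathcal{W}$ of type $\nu$. We must match the points of $\mathcal{C}_{\nu}$ above $\bar t$ with the minimal primes of $\widehat{\OO}_{\ZZ_{\nu},z}$.

Write $\GG\times_{\HH}\mathcal{C}_{\nu}=\Spec A_{0}$. We claim that $A_{0}$ is a normal domain. By Lemma~\ref{lemm-tau} it is flat over $\mathcal{C}_{\nu}$ with Cohen--Macaulay fibers and integral generic fiber, so it is a domain satisfying $(S_{2})$. A point of codimension $1$ either lies in the smooth generic fiber, or is a generic point of the reduced fiber over a point of codimension $1$. In both cases it is regular. This proves the claim.

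Over $\Frac A_{0}$, the solutions $X$ of the linear system (\ref{eq-Z}) form a vector space $V$. It has dimension $n-k$, since the eigenvalues are distinct and exactly $n-k$ of their ratios equal $q$. A general element of $V$ has Jordan type $\nu$. Let $A=\bigoplus_{m\geq0}A_{m}$ be the graded $A_{0}$-subalgebra of $\mathrm{Sym}(V^{\vee})$ generated by the entries of $X$. The morphism $\Spec A\to\ZZ$ is finite and is birational onto its image, because the same holds for $\mathcal{C}_{\nu}\to\HH$. The generic fiber of this image has dimension $(fn^{2}-n+k)+(n-k)=fn^{2}$, so the image is $\ZZ_{\nu}$.

It follows that the minimal primes of $\widehat{\OO}_{\ZZ_{\nu},z}$ correspond to those of $\prod_{x}\widehat{A}_{x}$, where $x$ runs over the points above $z$. Since $z=(\bar b,0)$, each such $x$ contains $\bigoplus_{m>0}A_{m}$. So the points $x$ are the points of $\Spec A_{0}$ above $\bar b$, or equivalently the points of $\mathcal{C}_{\nu}$ above $\bar t$.

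It remains to show that $\widehat{A}_{x}$ is a domain. The completion $\widehat{A}_{0}$ of $A_{0}$ at $x$ is a domain, as $A_{0}$ is normal and excellent. By flatness, $A\otimes_{A_{0}}\widehat{A}_{0}$ embeds in $\mathrm{Sym}(V^{\vee})\otimes_{A_{0}}\widehat{A}_{0}$, and hence in a polynomial ring over $\Frac\widehat{A}_{0}$. So it is a graded domain. Looking at terms of lowest degree, we conclude that $\widehat{A}_{x}=\prod_{m}(A_{m}\otimes_{A_{0}}\widehat{A}_{0})$ is a domain.
\end{proof}

\subsection{The number of components}
Put $\bar t_{0}=1$, and let $0=m_{0}<\cdots<m_{s}=n$ be the indices $m$ with $\bar t_{m}\neq0$. We call the intervals $\beta=\{m_{h-1}+1,\dots,m_{h}\}$ the \emph{blocks} of $\rhob$, and put $\theta_{\beta}:=\bar t_{m_{h}}/\bar t_{m_{h-1}}$. Let $\varepsilon_{\beta}=1$ if $\ell_{i+1}-\ell_{i}=f$ whenever $i,i+1\in\beta$, and let $\varepsilon_{\beta}=0$ otherwise. An index $i$ is \emph{linked} if $\{i\}$ and $\{i+1\}$ are blocks, $\ell_{i+1}-\ell_{i}=f$, and $\theta_{\{i\}}=\theta_{\{i+1\}}$.

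\begin{theo}\label{theo-count}
Let $\delta$ be the number of linked indices. For sufficiently large $E$, the number of irreducible components of $\Spec\Rst$ is
$$2^{\delta}\prod_{|\beta|\geq2}\Big(\sum_{\mu\vdash|\beta|}\gcd(\mu)-\varepsilon_{\beta}|\beta|\Big),$$
where $\beta$ runs over the blocks and $\gcd(\mu)$ is the greatest common divisor of the parts of $\mu$.
\end{theo}

\begin{proof}
By Proposition~\ref{prop-branches}, we have to count the geometric connected components of $\bigsqcup_{\nu}U_{\nu}$. Order the eigenvalues $\alpha_{1},\dots,\alpha_{n}$ by increasing valuation. The $t_{m}$ are integral, with $t_{n}$ a unit, if and only if the Newton polygon lies on or above the polygon with slopes $\ell_{i}$ and has the same endpoints. Since the $\ell_{i}$ are distinct, $t_{m}$ is then a unit if and only if the polygons meet at $m$. In that case $t_{m}$ has the same reduction as $\prod_{i\leq m}p^{-\ell_{i}}\alpha_{i}$. So a collection of segments lies in $U_{\nu}$ if and only if, for each block $\beta$,
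\begin{itemize}
\item[(a)] $\sum_{i\in\beta'}(v_{p}(\alpha_{i})-\ell_{i})>0$ for each non-empty proper initial interval $\beta'$ of $\beta$;
\item[(b)] $\prod_{i\in\beta}p^{-\ell_{i}}\alpha_{i}$ is a unit that reduces to $\theta_{\beta}$.
\end{itemize}

If $\beta=\{i\}$, then $v_{p}(\alpha_{i})=\ell_{i}$. If $|\beta|\geq2$, the valuations in $\beta$ lie strictly between the least and the greatest of the $\ell_{i}$, $i\in\beta$. Thus the block to which an eigenvalue belongs is constant on each connected component. Moreover, two eigenvalues in different blocks can have ratio $q$ only if they are $\alpha_{i}$ and $\alpha_{i+1}$ with $i$ linked.

Consider first the blocks of size $1$. At each linked index we may join $\alpha_{i}$ and $\alpha_{i+1}$ into one segment or not. For each of these $2^{\delta}$ choices, (b) says that each resulting segment varies in an open disc.

Now let $|\beta|=m\geq2$, and suppose that its eigenvalues form segments of lengths $\mu_{1},\dots,\mu_{k}$ with first terms $a_{1},\dots,a_{k}$. Put $d=\gcd(\mu)$. The character $\chi=\prod_{h}a_{h}^{\mu_{h}/d}$ is part of a basis of the character group of $\Gm^{k}$, and it is invariant under the permutations that preserve $\mu$. As $d\leq n<p$, condition (b) says that $\chi$ lies in one of $d$ disjoint open discs, on all of which $v_{p}(\chi)$ takes one fixed value. The sum of the $i$ smallest valuations is a minimum of affine functions of the $v_{p}(a_{h})$. So (a) says that the valuations of the remaining $k-1$ coordinates lie in an open convex polyhedron. The inverse image of such a polyhedron in a torus is connected. We obtain $d$ components if the polyhedron is non-empty.

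To see when it is, subtract the mean of the $\ell_{i}$, $i\in\beta$, from all slopes, and let $0<i<m$. The sum of the first $i$ Hodge slopes of the block is at most $-\frac f2i(m-i)$, and the inequality is strict if $\varepsilon_{\beta}=0$. Choose the $a_{h}$ so that every segment has mean slope $0$. If we take $i$ eigenvalues, $i_{h}$ of them from the $h$-th segment, then the sum of their slopes is at least
$$-\tfrac f2\textstyle\sum_{h}i_{h}(\mu_{h}-i_{h})\geq-\tfrac f2\,i(m-i).$$
The difference of the two sides is $\frac f2\sum_{h\neq h'}i_{h}(\mu_{h'}-i_{h'})$, which is positive if $k\geq2$. Hence (a) can be satisfied unless $k=1$ and $\varepsilon_{\beta}=1$. In that case (b) forces $v_{p}(\alpha_{i})=\ell_{i}$ for all $i\in\beta$, and (a) fails.

Summing over $\mu$ and multiplying over the blocks gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-irred}]
Suppose that $\bar t_{m}\neq0$ for some $0<m<n$. In the filtered module of a crystalline lift, the submodule belonging to the $m$ smallest slopes then has Newton number equal to the least possible Hodge number of a submodule of rank $m$. It is therefore admissible, and $\rhob$ is reducible. So an irreducible $\rhob$ has a single block, and the proof of Theorem~\ref{theo-count} gives the assertion for each $\nu$.
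\end{proof}

\begin{coro}\label{coro-occur}
Let $D$ be a $(\phi,N)$-module over $\QPB$ with distinct eigenvalues. Then $D$ is the $(\phi,N)$-module of a semi-stable lift of $\rhob$ of Hodge type $\lambda$ if and only if its invariants $(t_{m})_{m}$ are integral and reduce to $\bar t$.
\end{coro}

\begin{proof}
Necessity was noted above. Conversely, since $\tau$ is flat, $\bar b$ has a lift $b$ over a finite extension of $\OO$ with the same invariants as $D$. As the eigenvalues are distinct, $D$ is isomorphic to the image under (\ref{eq-generic}) of a point $(b,X)$. Rescaling the eigenvectors along each segment shows that $(b,p^{m}X)$ defines an isomorphic module. For large $m$ this point reduces to $z$, and Theorem~\ref{theo-ring} applies.
\end{proof}

\section{Reduction modulo $p$}\label{sec-modp}
In this section, we compute Hilbert--Samuel multiplicities. By Theorem~\ref{theo-ring}, for regular $\lambda$ the multiplicity of $\Rst/\varpi$ is that of $\ZZ_{\FFF}$ at $z$.

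\subsection{Weights with gaps at least $2$}
Suppose that $\lambda_{j,i+1}-\lambda_{j,i}\geq2$ for all $i,j$. In the notation of the proof of Proposition~\ref{prop-lci}, equation (\ref{eq-Z}) reduces to $X_{j+1}^{-}=b_{j}X_{j}^{+}b_{j}^{-1}$. Hence $\ZZ_{\FFF}$ is the product of $f$ copies of
$$\mathrm{St}:=\{(b,x)\in\GL_{n}\times\mathfrak{n}:bxb^{-1}\in\mathfrak{b}^{-}\}.$$
Up to smooth morphisms, this is the fiber product of the Springer and Grothendieck--Springer maps, a non-reduced form of the Steinberg variety. It is a complete intersection by Proposition~\ref{prop-lci}.

\begin{proof}[Proof of Theorem~\ref{theo-mult}]
Multiplicities are multiplicative in products, and $\mathbf{B}^{-}\times\mathbf{B}$ acts on $\mathrm{St}$. So it suffices to consider $\mathrm{St}$ at $(w,0)$. Every element of the open set $w\mathbf{U}^{-}\mathbf{B}$ is uniquely of the form $g\,w\,y\,g'$ with $g\in\mathbf{U}^{-}\cap w\mathbf{U}^{-}w^{-1}$, $y\in\mathbf{U}^{-}\cap w^{-1}\mathbf{U}w$ and $g'\in\mathbf{B}$. Thus $\mathrm{St}$ is locally the product of a smooth scheme and the scheme of pairs $(y,x)$ with
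$$(yxy^{-1})_{il}=0\qquad\text{whenever }w(i)<w(l).$$
The coordinates of $y$ are the $y_{li}$, where $(i,l)$ runs over the inversions of $w$, that is, $i<l$ and $w(i)>w(l)$.

The equations are linear in $x$. Those with $i<l$ reduce to $x_{il}=0$ at $y=1$. In the completed local ring we use them to eliminate these $x_{il}$, compatibly with conjugation by the diagonal torus. For each inversion $(i,l)$, there remain two variables $x_{il},y_{li}$ and one equation, in position $(l,i)$. These equations are still linear in $x$, and they form a regular sequence.

By hypothesis, no index is both the first member of an inversion and the second member of another. Put $\chi_{i}=1$ if $i$ is a first member, and $\chi_{i}=0$ otherwise. Under the cocharacter $\chi$, each remaining $x_{il}$ has weight $1$, while each $y_{li}$ and each remaining equation has weight $-1$. So every monomial in these equations has degree $1$ in $x$ and degree $2$ in $y$. A complete intersection of $\mathrm{length}(w)$ homogeneous cubics has multiplicity $3^{\mathrm{length}(w)}$.
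\end{proof}

\subsection{Hodge--Tate weights $(0,1,2)$}
\begin{prop}\label{prop-012}
Let $p>3$, $K=\QP$ and $\lambda=(0,1,2)$. Let $\rhob$ be absolutely irreducible with $\Rst\neq0$. Then, after enlarging $E$ and adjoining formal variables to both sides,
$$\Rst\simeq\OO[[x,y,y']]/\big(x(yy'-p)\big).$$
In particular, $\Rst$ has two irreducible components and $\Rst/\varpi$ has multiplicity $3$.
\end{prop}

\begin{proof}
By~\cite[\S6]{Park} for non-crystalline lifts, and by~\cite{FL} for crystalline ones, $\rhob$ is $\mathrm{T}(M(\bar b,0))$ for a monomial matrix $\bar b$ whose permutation is a $3$-cycle. Consider the endomorphism $L(X)=\iota(X)-b\kappa(X)b^{-1}$ of $\Mat_{3}(\widehat{\OO}_{\GG,\bar b})$. For either $3$-cycle, the equation $L(X)=0$ at $b=\bar b$ forces $X_{12}=X_{23}=0$, leaves $X_{13}$ free, and determines the other entries. So $L$ has corank $1$ at $\bar b$, and
$$\OZ\simeq\widehat{\OO}_{\GG,\bar b}[[x]]/(x\det L).$$

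Since $\det\iota=p$, we have $\det L=p\prod_{i,l}(1-p\alpha_{i}/\alpha_{l})$, where the $\alpha_{i}$ are the eigenvalues. On the dense open set where all the $t_{m}$ are units, $\alpha_{1}$, $\alpha_{2}/p$ and $\alpha_{3}/p^{2}$ have the same reductions as $t_{1}$, $t_{2}/t_{1}$ and $t_{3}/t_{2}$. It follows that
$$\det L=-t_{3}^{-2}yy'+pH,\qquad y:=t_{2}-t_{1}^{2},\quad y':=t_{1}t_{3}-t_{2}^{2},$$
for some integral function $H$. Where $t_{1}=t_{2}=0$, the ratios $\alpha_{i}/\alpha_{l}$ are roots of unity, so $H$ is a unit at $\bar b$. By the proof of Lemma~\ref{lemm-tau}, $dt_{1}$ and $dt_{2}$ are independent at $\bar b$. Hence $y,y'$ are part of a system of coordinates of $\widehat{\OO}_{\GG,\bar b}$. Multiplying $y$ by a unit gives the result.
\end{proof}

\subsection{Some remarks}
\subsubsection{} Let $n=2$, $K=\QP$ and $\lambda=(0,k-1)$ with $2<k<p$, and let $\rhob$ be irreducible and Fontaine--Laffaille. Theorems~\ref{theo-irred} and~\ref{theo-mult} give one crystalline component, two non-crystalline components, and multiplicity $3$. This agrees with~\cite{BM}. In Proposition~\ref{prop-012}, the component $x=0$ is crystalline. The annulus $yy'=p$ accounts for the Frobenius eigenvalue in the families of~\cite{Park}, whose valuation runs through the interval $(0,1)$.

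\subsubsection{} For $K=\QP$ and $\lambda=(0,1,2)$, Theorem~\ref{theo-ring} applies to every $\rhob$ with $\Rst\neq0$, reducible or not, apart from twists of unramified representations. Indeed, enlarge $E$ and take a lift $\mathrm{T}(M)$. The Jordan type of $v$ on $(M/\Fil^{r}M)/\varpi$ has at most three parts and is dominated by $(r,r-1,r-2)$. So $\rhob$ has shape $(0,1,2)$ or $(1,1,1)$. In the second case (\ref{eq-Z}) forces $\bar X=0$, and Theorem~\ref{theo-ring} provides a crystalline lift with weights $(1,1,1)$. Such a lift is a twist of an unramified representation.

\end{document}
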